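\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\G}{\Gamma}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\pa}{\partial}
\newcommand{\bC}{\overline{C}}
\newcommand{\FM}{\mathsf{FM}}
\newcommand{\PaB}{\mathsf{PaB}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\br}{\mathrm{br}}

\title{A Formality Quasi-isomorphism for Hochschild Cochains\\
Can Be Constructed with Minkowski Denominators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
V. Dolgushev showed that a formality quasi-isomorphism for Hochschild cochains
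over $\bbQ$ can be constructed recursively. We prove that this can be done with
prescribed denominators: the weight of every graph with $n$ black and $k\ge1$
white vertices is an integer multiple of $1/M(n+k-2)$, where
$M(w)=1,2,24,48,5760,\dots$ are the Minkowski numbers. Each step of the recursion
is a finite linear system over $\bbZ$, which is solvable whatever choices were
made before. The bound is optimal at every odd prime and for every $w$. At the
prime $2$, its exponent is optimal up to an asymptotic factor of $3/2$.
We also determine the optimal denominators of rational Drinfeld associators in
even degrees, and we obtain star products which converge $p$-adically.
\end{abstract}

\tableofcontents

\section{Introduction}

The weights of Kontsevich's formality quasi-isomorphism \cite{K} solve an infinite
system of quadratic equations with rational coefficients. V. Dolgushev \cite{D}
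proved that a rational solution can be found recursively: every approximate
solution can be improved by solving a finite linear system over $\bbQ$
(see also \cite{DS}). His argument descends from the reals and gives no information
about denominators. So it does not tell us when the resulting formulas can be
reduced modulo a prime, or summed $p$-adically. In this paper, we construct a
rational solution whose denominators are as small as possible away from the prime $2$.

Two earlier results are close to ours. A. Alekseev, M. Podkopaeva and P. \v Severa
\cite{APS} bounded the denominators of a rational Drinfeld associator, and asked
whether their $p$-adic estimate is optimal. As pointed out in \cite{BPP}, the usual
correspondence with associators only determines the homotopy class of a formality
quasi-isomorphism, so such a bound does not control the weights. P. Banks,
E. Panzer and B. Pym \cite{BPP} proved that the weights of the logarithmic formality
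quasi-isomorphism \cite{ARTW}, \cite{K-mot} are integer combinations of normalized
multiple zeta values of weight $n+k-2$ (or $n-1$, if $k=0$). A partial converse is
given in \cite{R}. These are statements about specific complex numbers, which are
not expected to be rational.

We use the $p$-adic theorem of \cite{APS} as an input. Our main technical statement
is a counterpart of the theorem of \cite{BPP} for rational associators. It was
suggested by that theorem, but the proof is different and involves no polylogarithms.

\subsection{An informal description of the main result}

A stable formality quasi-isomorphism (SFQ) assigns a weight $W(\G)$ to every
Kontsevich graph $\G$ with $n$ labeled black vertices, $k$ white vertices and
$2n+k-2$ edges. We define the \emph{level} of such a graph by
\begin{equation}\label{level}
w:=\begin{cases} n+k-2 & \text{if } k\ge1,\\ n-1 & \text{if } k=0.\end{cases}
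\end{equation}
For example, the graphs which enter a star product at order $\hbar^n$ have level $n$.
The \emph{Minkowski numbers} are
\begin{equation}\label{Mink}
M(w):=\prod_{p\ \mathrm{prime}}p^{a_p(w)},\qquad
a_p(w):=\Big\lfloor\frac{w}{p-1}\Big\rfloor+
v_p\Big(\Big\lfloor\frac{w}{p-1}\Big\rfloor!\Big).
\end{equation}
Our main result (Theorem \ref{thm:main}) says the following.

\medskip
\noindent\emph{By solving a sequence of finite linear systems over $\bbZ$, one can
construct an SFQ whose weights of level $w$ have denominators dividing $M(w)$.
Conversely, for every rational SFQ, the common denominator of the weights of level
$w$ is divisible by the odd part of $M(w)$.}
\medskip

We do not determine the optimal power of $2$. We show that its exponent lies between
$w+v_2(\lfloor w/3\rfloor!)$ and $a_2(w)=w+v_2(w!)$.

The main result has the following consequence for deformation quantization.

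\begin{thm}\label{thm:star}
Let $\kappa$ be a Poisson structure on a polynomial algebra $B$ over a commutative
ring $\Lambda$.
\begin{enumerate}
\item If $(N+1)!$ is invertible in $\Lambda$, then $\kappa$ has an associative star
product on $B[\hbar]/(\hbar^{N+1})$, given by a universal formula.
\item If $\Lambda=\bbZ_p$ with $p\ge5$, then the full universal series converges at
$\hbar=p$. It defines an associative product on the $p$-adic completion of $B$ such that
$a*b\equiv ab \pmod p$ and $a*b-b*a\equiv p\{a,b\}\pmod{p^2}$.
\end{enumerate}
\end{thm}

\subsection{Sketch of the proof}

As in \cite{V}, we add to a configuration in the upper half plane its mirror image.
The logarithmic propagator then becomes an element of the Arnold algebra on $2n+k$
points. We show that any associator $\Phi$ provides an algebraic ``integral'' of such
elements which obeys the Stokes and Fubini formulas. This is a variant of Tamarkin's
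idea \cite{T} of deducing the formality of little discs from an associator.
Kontsevich's argument then produces an SFQ $W^\Phi$. (A motivic treatment of the
actual integrals is announced in \cite{DPP}.)

Our integral is a sum over the simplices of a triangulation whose vertices are
connected to base points. The denominator contributed by a simplex divides $M(t)$,
where $t$ counts the changes of base point along the simplex. A covering dimension
argument shows that one can arrange $t\le w$.

The lower bound is elementary. We find a sum of weights which is forced to equal
$\pm(p!)^{-m}$ and whose terms are permuted freely by the symmetric group $S_m$.

\subsection{The organization of the paper}

Section \ref{sec:reminder} collects the known results which we use. In Section
\ref{sec:prep}, we construct $W^\Phi$ and set up the recursion. In Section
\ref{sec:main}, we state the main theorem and prove it, assuming technical
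Proposition \ref{prop:main}. Theorem \ref{thm:star} is proved in Section
\ref{sec:star} and Proposition \ref{prop:main} in Section \ref{sec:proof}.
Appendix \ref{app} contains the arithmetic of $M(w)$ and the lower bound for associators.

\subsection{Notation and conventions}

We denote by $v_p$ the $p$-adic valuation and set $R_j:=M(j)^{-1}\bbZ\subset\bbQ$.
According to Claim \ref{cl:arith},
\begin{equation}\label{R}
R_iR_j\subset R_{i+j},\qquad \frac1{(j+1)!}\in R_j,\qquad
\frac1{m!}\,R_j^{\,m}\subset R_{jm}\quad(j\ge1).
\end{equation}
In particular, $\bbZ=R_0\subset R_1\subset\cdots$ and $1/(2^mm!)\in R_m$.
A series in a completed graded ring with a given integral form is called
\emph{bounded} if its coefficients in degree $j$ belong to $R_j$. Over $\bbQ_p$,
we use $R_j\otimes\bbZ_p$ instead.

A family of sets is \emph{nested} if any two members are either disjoint or
comparable. A \emph{facet} is a closed face of codimension one. Singular chains are
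normalized, and paths are composed from left to right.

\section{Reminder of SFQs, configuration spaces and associators}
\label{sec:reminder}

\subsection{Stable formality quasi-isomorphisms}

A graph of \emph{type} $(n,k)$ has $n$ labeled black vertices and $k$ linearly ordered
white vertices. Its edges are directed, start at black vertices, and are totally
ordered. Loops are not allowed. The \emph{broom} $\G^{\br}_k$ has one black vertex
and one edge to each of its $k$ white vertices, in their order.

We spell out the definition of an SFQ \cite{stable}, \cite[Section 2]{D} in terms of
coefficients. An SFQ is a function $W$ on graphs which vanishes unless the number of
edges is $2n+k-2$. It is invariant under relabeling of black vertices and alternating
in the order of edges, so it vanishes on graphs with a double edge (two edges with
the same source and the same target). It equals $1$ on the graph of type $(0,2)$ and
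$1/k!$ on $\G^{\br}_k$. Finally, for every graph $H$ of type $(n,k)$ with $2n+k-3$ edges,
\begin{equation}\label{MC}
\sum_e\pm W(H/e)+\sum_S\pm W(H/S)\,W(H|_S)=0 .
\end{equation}
The first sum runs over the edges $e$ which join two black vertices not joined by
any other edge. The second sum runs over the proper sets $S$ of vertices which consist
of $n'$ black and $k'$ consecutive white vertices, with $2n'+k'\ge2$, such that no edge
leaves $S$. In $H/S$, the set $S$ is collapsed to a white vertex; if $k'=0$, we also
sum over the position of this vertex. Each sign in \eqref{MC} is the sign of the
permutation which moves the collapsed edges to the end, times a sign which depends
only on the types of the graphs and the position of the new white vertex.

An \emph{$m$-th approximation} \cite[Section 4]{D} specifies rational weights for
the types with $n=1$ or $2n+k\le 2m+1$, subject to a corresponding part of the
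equations. We only need the conclusion of \cite{D}: every $m$-th approximation
extends to an SFQ over $\bbQ$.

\subsection{Configuration spaces}
\label{sec:conf}

For a finite set $I$, let $\FM(I)$ be Kontsevich's compactification
\cite[Section 5]{K} of the space of injections $I\to\mathbb C$ modulo translations and
positive dilations. These spaces form an operad. The closed faces $F_\tau$ of $\FM(I)$
are indexed by nested families $\tau$ of proper subsets of $I$ of size $\ge2$. We view
$\tau$ as a rooted tree, so that $F_\tau=\prod_v\FM(I_v)$, where $I_v$ is the set of
inputs of the vertex $v$. A \emph{corner} is a point $b\in\FM(I)$ given by a completely
parenthesized ordering of $I$ on the real line. Every face $F_\tau$ is connected and
contains a corner.

We write $\bC_{n,k}$ for the compactified space of $n$ points in the upper half plane
and $k$ increasing points on the real line, modulo real translations and positive
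dilations. It is a compact oriented manifold with corners of dimension $2n+k-2$.
Its facets are of two kinds.
\begin{itemize}
\item On an \emph{open facet} with label $S$, the points of $S$ approach one point of
the real line. Such a facet is a product $\bC_{n-n',k-k'+1}\times\bC_{n',k'}$.
\item On the \emph{closed facet} $C_S$, a set $S$ of at least two black points collides
in the interior. This facet is $\bC_{n-|S|+1,k}\times\FM(S)$.
\end{itemize}
The labels of facets with a common point form a nested family. An open facet with
label $S$ does not meet $C_T$ if $S\subsetneq T$.

Kontsevich's weights satisfy \eqref{MC} because this equation, with its signs, is the
Stokes formula on $\bC_{n,k}$ \cite[Section 6.4]{K}. The first sum comes from the facets
$C_S$ with $|S|=2$, and the second one comes from the open facets.

Let $I_{n,k}$ consist of the black labels $i$, their copies $\bar i$, and the white
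labels. Adding the complex conjugates of the black points gives a continuous map
\begin{equation}\label{double}
\varphi:\bC_{n,k}\to\FM(I_{n,k}).
\end{equation}
For a set $S$ of vertices, let $\bar S$ be its conjugate (white labels are fixed).
The map $\varphi$ sends an open facet with label $S$ to $F_{\{S\cup\bar S\}}$, and
$C_S$ to $F_{\{S,\bar S\}}$, compatibly with the product decompositions. The smallest
face containing $\varphi(x)$ is indexed by the family of all sets obtained in this way
from the facets containing $x$.

\subsection{The Koszul complex}

Let $V$ be the free abelian group with basis $t_{ij}=t_{ji}$, where $i\ne j\in I$.
Let $U(I)$ be the graded ring generated by $V$ with the relations
$[t_{ij},t_{kl}]=[t_{ij},t_{ik}+t_{jk}]=0$ for distinct indices. Its quadratic dual is
the Arnold ring $A(I)$. This is the exterior algebra on the dual basis $\om_{ij}$
modulo the relations
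\begin{equation}\label{Arnold}
(\om_{ij}-\om_{ik})(\om_{jk}-\om_{ik})=0 .
\end{equation}
The ring $A(I)$ is free over $\bbZ$ and vanishes above degree $|I|-1$.

Let $G_m(I)\subset V^{\otimes m}$ be the dual of $A^m(I)$. The Koszul complex is
\[
P(I):=U(I)\otimes G(I),\qquad
\pa(u\otimes v_1\otimes\dots\otimes v_m):=uv_1\otimes v_2\otimes\dots\otimes v_m .
\]
We call $m$ the \emph{degree} and $m+\deg u$ the \emph{length} of this element.
The algebra $A(I)$ is Koszul over every field \cite{Kohno}, \cite{SY}. Hence $U(I)$ is
free over $\bbZ$ and $P(I)$ is acyclic over $\bbZ$ in every positive length. The
augmentation of $U(I)$ gives a map $\epsilon:P(I)\to G(I)$ with $\epsilon\pa=0$.
A hat denotes tensoring with $\bbQ$ followed by completion with respect to length.

For a nested family $\tau$, the operadic insertion
$t_{ab}\mapsto\sum_{i\in a,\,j\in b}t_{ij}$ gives embeddings
\[
U_\tau:=\bigotimes_vU(I_v)\subset U(I),\qquad
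P_\tau:=\bigotimes_vP(I_v)\subset P(I).
\]
If $\tau\subset\tau'$, then $P_{\tau'}\subset P_\tau$. The dual \emph{restriction}
$\om\mapsto\om|_\tau\in\bigotimes_vA(I_v)$ is the ring homomorphism which sends
$\om_{ij}$ to the corresponding generator at the vertex where $i$ and $j$ separate.
If $\om|_\tau=0$, then $\langle\om,\epsilon P_\tau\rangle=0$.

\subsection{Associators}

An \emph{associator} is a group-like series $\Phi(x,y)$ which satisfies Drinfeld's
duality, hexagon and pentagon equations with $\mu=1$ \cite{Dr}. A \emph{truncated
associator of order $N$} is a polynomial of degree $\le N$ which satisfies all these
conditions up to degree $N$. We use three known facts.

\begin{enumerate}
\item[(F1)] (\cite{BN}, \cite[Chapter 10]{F}.) Let $\PaB(I)$ be the fundamental groupoid
of $\FM(I)$ with the corners as base points. A rational associator defines functors
$Z:\PaB(I)\to\widehat U(I)^\times$ which are compatible with relabelings and operadic
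insertions. Every value of $Z$ is a product of series $e^{\pm a/2}$ and
$\Phi(a,a')^{\pm1}$ with $a,a'\in V$. The positive loop in $\FM(\{1,2\})=S^1$ goes to
$e^{t_{12}}$.

\item[(F2)] (\cite[Section 5]{Dr}.) If two truncated associators of order $\ge j$ agree
below degree $j$, then their difference in degree $j$ lies in the Lie algebra
$\mathfrak{grt}_1$. For $\psi\in\mathfrak{grt}_1$, let $\delta_\psi(f):=D_\psi f+f\psi$,
where $D_\psi$ is the derivation with $D_\psi x=[\psi,x]$ and $D_\psi y=0$.
Then $\exp(\delta_\psi)$ sends associators to associators.

\item[(F3)] (\cite[Section 3.2]{APS}.) For every prime $p$, there is an associator over
$\bbQ_p$ whose coefficients in degree $j$ lie in $p^{-a_p(j)}\bbZ_p$ for all $j$.
In our terminology, it is bounded.
\end{enumerate}

\section{Preparation}
\label{sec:prep}

\subsection{Contractions attached to corners}

\begin{claim}\label{cl:h}
For every corner $b$, there is a $\bbZ$-linear operator $h_b$ on $P(I)$ which raises the
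degree by one, preserves the length, and has the following properties:
$h_b^2=0$, $h_b(1)=0$, $\pa h_b+h_b\pa=\mathrm{id}$ in positive length, and
$h_b(P_\tau)\subset P_\tau$ whenever $b\in F_\tau$.
\end{claim}

\begin{proof}
Fix a total order on $I$. For a subset $S$, let $\pi_S$ fix $t_{ij}$ if $i$ and $j$ are
both inside or both outside $S$. For $i\in S$ and $j\notin S$, set
\[
\pi_S(t_{ij}):=\begin{cases}\sum_{l\in S}t_{lj}&\text{if } i=\min S,\\
0&\text{otherwise.}\end{cases}
\]
Forgetting the points of $S\setminus\{\min S\}$, respectively of $I\setminus S$, gives a
ring homomorphism $U(I)\to U(I/S)\otimes U(S)$. The map $\pi_S$ is its composition with
the insertion. So $\pi_S$ is an endomorphism of $U(I)$, and it acts on the complex $P(I)$.

One checks on generators that the maps $\pi_S$, for $S$ in a nested family $\tau$, are
commuting idempotents. Their product is a retraction of $U(I)$ onto $U_\tau$, and hence
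of $P(I)$ onto $P_\tau$.

Decompose $P(I)$ into the joint eigenspaces of the $\pi_S$, where $S$ runs over the
parentheses of $b$. If $b\in F_\tau$, then $P_\tau$ is a sum of some of these
eigenspaces. In each positive length, an eigenspace is a finite acyclic complex of free
abelian groups, so it has a contraction of square zero. We take for $h_b$ the direct
sum of these contractions.
\end{proof}

\subsection{Integration with respect to an associator}

Fix a rational associator $\Phi$ and a continuous map $\varphi:X\to\FM(I)$. For a point,
a subset or a singular simplex $\si$ of $X$, let $F_{\tau(\si)}$ be the smallest face
containing its image.

A \emph{marking} assigns to every $x\in X$ a corner $b(x)\in F_{\tau(x)}$ and a path
$\lambda_x$ in $F_{\tau(x)}$ from $\varphi(x)$ to $b(x)$. No continuity in $x$ is required.
For a path $\gamma$ from $x$ to $y$, we set
$Z(\gamma):=Z(\lambda_x^{-1}\cdot\varphi\gamma\cdot\lambda_y)$. This element belongs to
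$\widehat U_{\tau(\gamma)}$, since $Z$ is compatible with insertions.

\begin{defi}
A \emph{lift} assigns to every singular $m$-simplex $\si$ of $X$ an element
$s(\si)\in\widehat P_{\tau(\si)}$ of degree $m$. We require that $s$ vanish on degenerate
simplices, that $\epsilon s(\si)=1$ for $m=0$, and that
\begin{equation}\label{lift}
\pa s(\si)=Z(\si_{01})\,s(d_0\si)+\sum_{i=1}^m(-1)^is(d_i\si)\qquad\text{for }m\ge1 .
\end{equation}
Here $d_i\si$ are the faces and $\si_{ij}$ are the edges of $\si$.
\end{defi}

\begin{claim}\label{cl:lift}
Let $b_0,\dots,b_m$ be the corners assigned to the vertices of $\si$, and let
$Z_i:=Z(\si_{i-1,i})$ act by left multiplication. Then the formula
\begin{equation}\label{explicit}
s(\si):=h_{b_0}Z_1h_{b_1}Z_2\cdots h_{b_{m-1}}Z_m(1)
\end{equation}
defines a lift.
\end{claim}

\begin{proof}
All operators in \eqref{explicit} preserve $\widehat P_{\tau(\si)}$. The expression
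vanishes on degenerate simplices because $h_b^2=0$ and $h_b(1)=0$.
Let $r$ be the right hand side of \eqref{lift}. By induction on $m$, it is a cycle with
no component of length zero, so $r=\pa h_{b_0}r$. The operator $h_{b_0}$ kills
$s(d_i\si)$ for $i\ge1$. Hence $h_{b_0}r=s(\si)$.
\end{proof}

For $\om\in A(I)$, consider the cochain
$c_s(\om):\si\mapsto\langle\om,\epsilon s(\si)\rangle$.
Applying $\epsilon$ to \eqref{lift}, we see that it is a cocycle.

Now let $X$ be a compact oriented manifold with corners, triangulable compatibly with its
faces. We say that $\om$ \emph{vanishes on} a face $F$ of $X$ if $\om|_{\tau(F)}=0$.
We call $\om\in A^{\dim X}(I)$ \emph{admissible} if it vanishes on all facets of $X$.
In this case, $c_s(\om)$ is zero on every simplex contained in a facet. So it defines a
class in $H^{\dim X}(X,\pa X;\bbQ)$. We denote the value of this class on the fundamental
class by $\int^\Phi_X\om$.

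\begin{prop}\label{prop:int}
\begin{enumerate}
\item The number $\int^\Phi_X\om$ depends neither on the marking nor on the lift.
\item If $\om$ has degree $\dim X-1$ and vanishes on all faces of codimension two, then
$\sum_F\int^\Phi_F\om=0$, where $F$ runs over the facets with the boundary orientation.
\item Let $X=X_1\times X_2$, and let $\varphi$ take values in a face
$\FM(I_1)\times\FM(I_2)$ or $\FM(I_1)\times\FM(I_2)\times\FM(I_3)$. Suppose that the
$i$-th component of $\varphi$ factors through $X_i$ for $i=1,2$. Let $\om$ be admissible,
with restriction in $A(I_1)\otimes A(I_2)$. If the component of this restriction of
bidegree $(\dim X_1,\dim X_2)$ is $\om_1\otimes\om_2$ with admissible $\om_1,\om_2$, then
\[
\int^\Phi_X\om=\int^\Phi_{X_1}\om_1\cdot\int^\Phi_{X_2}\om_2 .
\]
\item We have $\int^\Phi_{\mathrm{point}}1=1$ and $\int^\Phi_{\FM(\{1,2\})}\om_{12}=1$.
\end{enumerate}
\end{prop}

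\begin{proof}
1. A change of marking replaces $Z(\gamma)$ by $u_x^{-1}Z(\gamma)u_y$, where
$u_x\in\widehat U_{\tau(x)}$ has constant term $1$. If $x$ denotes the initial vertex of
$\si$, then $\si\mapsto u_x^{-1}s(\si)$ is a lift for the new marking, with the same
cochains $c_s(\om)$.

So let $s$ and $s'$ be lifts for one marking. They are chain maps from the free
$\widehat U(I)$-module on nondegenerate simplices, with the differential given by the right
hand side of \eqref{lift}. Both are carried by the augmented acyclic complexes
$\widehat P_{\tau(\si)}$, and $\widehat P_{\tau(d_i\si)}\subset\widehat P_{\tau(\si)}$.
Induction on the dimension gives a chain homotopy $K$ between them with
$K(\si)\in\widehat P_{\tau(\si)}$. Thus $c_s(\om)-c_{s'}(\om)$ is the coboundary of the
cochain $\si\mapsto\langle\om,\epsilon K(\si)\rangle$, which vanishes on the facets.

2. The boundary of the fundamental chain of a triangulation is the sum of fundamental
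chains of the facets. The cocycle $c_s(\om)$ vanishes on this boundary, and $s$ restricts
to a lift on every facet.

3. Choose markings and lifts $s_i$ for the components of $\varphi$, with the first two
pulled back from $X_1$ and $X_2$. The Alexander--Whitney formula
\[
s(\si):=\sum_{i=0}^m s_1(\si_{0\dots i})\otimes Z^{(2)}(\si_{0i})\,s_2(\si_{i\dots m}),
\]
where $Z^{(2)}$ is the transport for the second component, defines a lift for the product
marking. If there is a third factor, we apply the formula twice. In both cases,
$c_s(\eta_1\otimes\eta_2)$ is the cross product of $c_{s_1}(\eta_1)$ and $c_{s_2}(\eta_2)$
for all $\eta_1,\eta_2$. We evaluate on the shuffle product of fundamental chains of $X_1$
and $X_2$. The statement follows, since the Alexander--Whitney map is left inverse to the
shuffle map.

4. The first equation is clear. For the second one, we use \eqref{explicit} and the fact
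that $\epsilon h_b(e^{t_{12}})=t_{12}\in G_1$.
\end{proof}

\subsection{The SFQ of an associator}

For an edge $e$ from a black vertex $i$ to a vertex $j$ of a graph $\G$ of type $(n,k)$,
we set
\[
\om_e:=\om_{ij}-\om_{\bar ij}\in A^1(I_{n,k}),\qquad \om_\G:=\prod_e\om_e .
\]
The element $\om_e$ imitates the logarithmic propagator
$\frac1{2\pi\sqrt{-1}}\,d\log\frac{z_j-z_i}{z_j-\bar z_i}$ of \cite{ARTW}, \cite{K-mot}.

Its restrictions along the map \eqref{double} are as follows. On an open facet with label
$S$, the element $\om_e$ restricts to $1\otimes\om_e$ if $e$ lies inside $S$, to $0$ if
$e$ leaves $S$, and to $\om_{e/S}\otimes1$ otherwise. Here $e/S$ is the image of $e$ in
the quotient graph. On the closed facet $C_S$, it restricts to
\begin{equation}\label{closed}
1\otimes\om_{ij}\otimes1-\om_{*\bar *}\otimes1\otimes1
\end{equation}
if $e$ lies inside $S$, where $*$ is the collapsed vertex. It restricts to
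$\om_{e/S}\otimes1\otimes1$ otherwise.

\begin{claim}\label{cl:vanish}
A product of more than $r$ elements $\om_e$ vanishes on every $r$-dimensional face of
$\bC_{n,k}$.
\end{claim}

\begin{proof}
The relations \eqref{Arnold} involve only differences of generators. This has two
consequences. First, $A(I)$ is the tensor product of the subring generated by the
differences with an exterior algebra on one generator. So this subring vanishes above
degree $|I|-2$. Second, for any $\theta$ of degree one in a larger graded commutative ring,
the elements $\om_{ij}-\theta$ satisfy \eqref{Arnold}. So a product of more than $|I|-1$ of
them is zero.

A face is a product of spaces $\bC_{n',k'}$ and $\FM(J)$. By the above formulas, each
$\om_e$ restricts either to zero, or to a difference of generators of $A(I_{n',k'})$, or to
an element $\om_{ij}-\theta$ with $\om_{ij}\in A(J)$, where $\theta$ depends only on the
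factor $\FM(J)$. A nonzero product has at most $2n'+k'-2=\dim\bC_{n',k'}$ terms belonging to
$\bC_{n',k'}$, and at most $|J|-1\le2|J|-3=\dim\FM(J)$ terms belonging to $\FM(J)$.
\end{proof}

In particular, $\om_\G$ is admissible if $\G$ has $2n+k-2$ edges.

\begin{prop}\label{prop:SFQ}
For every rational associator $\Phi$, the numbers
$W^\Phi(\G):=\int^\Phi_{\bC_{n,k}}\om_\G$ form an SFQ over $\bbQ$.
\end{prop}

\begin{proof}
These numbers are alternating in the edges. A relabeling of black points preserves the
orientation and takes lifts to lifts. So $W^\Phi$ is invariant under relabelings by
statement 1 of Proposition \ref{prop:int}.

Let $H$ have $2n+k-3$ edges. By Claim \ref{cl:vanish}, statement 2 of Proposition
\ref{prop:int} applies to $\om_H$. We compute its terms by statements 3 and 4. An open facet
contributes $\pm W^\Phi(H/S)W^\Phi(H|_S)$ if no edge leaves $S$, and zero otherwise. For a
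closed facet, only the component of degree $2|S|-3$ in $A(S)$ matters. It is zero if
$|S|\ge3$. If $|S|=2$, then by \eqref{closed} it is zero unless $S$ contains exactly one
edge $e$, and then the contribution is $\pm W^\Phi(H/e)$. The signs come from the
orientations of the facets and from reordering the $\om_e$, exactly as for Kontsevich's
weights. Thus \eqref{MC} holds.

The spaces $\bC_{0,2}$ and $\bC_{1,0}$ are points, so the corresponding weights equal $1$.
It remains to compute $\beta_k:=W^\Phi(\G^{\br}_k)$ for $k\ge1$. Let $H$ be the graph of type
$(2,k-1)$ with one edge from the first black vertex to each of the other $k$ vertices. In
\eqref{MC}, the only terms which can be nonzero come from contracting the edge between the
black vertices, and from $S=\{2\}$. Hence $\beta_{k-1}=N_k\beta_0\beta_k$, where $N_k$ is a
sum of $k$ signs. Kontsevich's weights $1/k!$ satisfy the same equation, so $N_k=k$.
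Therefore $\beta_k=1/k!$.
\end{proof}

\subsection{The recursion for bounded associators}

The rational associators of \cite[Section 4]{APS} satisfy a bound with the exponents
$\lfloor pj/(p-1)^2-1/(p-1)\rfloor$, which are in general larger than $a_p(j)$. The next
proposition sharpens that result by a similar local-to-global argument.

\begin{prop}\label{prop:rec}
Every bounded rational truncated associator $\Phi$ of order $N$ extends to a bounded
rational truncated associator of order $N+1$. The extensions correspond to the integer
solutions of a finite linear system.
\end{prop}

\begin{proof}
Write the unknown term of degree $N+1$ as $Y/M(N+1)$. The equations in degree $N+1$ form a
finite inhomogeneous linear system for the coefficients of $Y$, and we need a solution over
$\bbZ$. By the Smith normal form, it suffices to find a solution over $\bbZ_p$ for every $p$.

Let $\Psi$ be a bounded associator over $\bbQ_p$, which exists by (F3). Suppose that it
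agrees with $\Phi$ below degree $j$, where $1\le j\le N$. By (F2), the difference
$\psi:=\Phi_j-\Psi_j$ lies in $\mathfrak{grt}_1$, and $\exp(\delta_\psi)\Psi$ is an
associator which agrees with $\Phi$ up to degree $j$. The operator $\delta_\psi$ raises the
degree by $j$ and has coefficients in $R_j\otimes\bbZ_p$. So $\exp(\delta_\psi)\Psi$ is
bounded by \eqref{R}. After $N$ such steps, we obtain a bounded associator over $\bbQ_p$
which extends $\Phi$. Its term of degree $N+1$ gives the desired solution.
\end{proof}

\section{The main theorem}
\label{sec:main}

\begin{thm}\label{thm:main}
\begin{enumerate}
\item There is an SFQ $W$ over $\bbQ$ such that
\[
M(w)\,W(\G)\in\bbZ\qquad\text{for every graph $\G$ of level $w$.}
\]
It can be constructed recursively. At the $w$-th step, one chooses any integer solution of a
finite linear system, and such a solution exists regardless of the previous choices. The
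first $w$ steps determine all weights of level $\le w$.

\item For every SFQ over $\bbQ$, the least common denominator $D(w)$ of the weights of level
$w$ satisfies
\[
v_p(D(w))\ge a_p(w)\quad\text{for all odd } p,\qquad
v_2(D(w))\ge w+v_2(\lfloor w/3\rfloor!).
\]

\item For every $m$-th approximation, there are a positive integer $C$ and an SFQ $W$ over
$\bbQ$ extending it, such that $C^nM(w)\,W(\G)\in\bbZ$ for every graph $\G$ of level $w$ with
$n$ black vertices.
\end{enumerate}
\end{thm}

The upper bounds rest on the following technical statement, whose proof is postponed to
Section \ref{sec:proof}.

\begin{prop}\label{prop:main}
Let $\Phi$ be a rational associator and $\G$ be a graph of level $w$. Then $W^\Phi(\G)$
depends only on the terms of $\Phi$ of degree $\le w$. If $\Phi$ is bounded, then
$W^\Phi(\G)\in R_w$.
\end{prop}

\subsection{The upper bounds}

\begin{proof}[Proof of statement 1]
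Start with $\Phi=1$ in order $0$ and apply Proposition \ref{prop:rec} repeatedly. This
produces a bounded rational associator $\Phi$. By Propositions \ref{prop:SFQ} and
\ref{prop:main}, the SFQ $W^\Phi$ has the required properties. Its weights are given by the
finite sum \eqref{formula} below.
\end{proof}

\begin{proof}[Proof of statement 3]
Here we view SFQs as Maurer--Cartan elements of the convolution Lie algebra of
\cite[Section 2]{D}. Its elements are collections of linear combinations of graphs, and its
bracket preserves integrality of the coefficients. The bracket is additive in $n+k-1$.

Let $\alpha$ be a rational SFQ which extends the given approximation \cite{D}, and let
$\beta$ be the SFQ from statement 1. By the main theorem of \cite{stable}, the degree zero
cocycles of the full directed graph complex act transitively on homotopy classes of SFQs.
This means that
\[
\alpha=\exp(\ad_\xi)\exp(\ad_\gamma)\,\beta ,
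\]
where $\gamma$ is such a cocycle and $\xi$ is a homotopy. All graphs in $\xi$ and $\gamma$
have at least two black vertices. So each of $\ad_\xi$ and $\ad_\gamma$ raises both $n$ and
$n+k$ by at least one.

Discard from $\xi$ and $\gamma$ all graphs with more than $2m+1$ vertices. The element
$\gamma$ remains a cocycle, because the differential adds exactly one vertex. The above
formula now defines an SFQ which still extends the approximation. Let $C$ be a common
denominator of the finitely many remaining coefficients of $\xi$ and $\gamma$.

Consider the component of type $(n,k)$ of $\ad_\xi^a\ad_\gamma^b\beta/(a!\,b!)$, where
$j:=a+b\ge1$. It is zero unless $j\le n$. It involves only components of $\beta$ with at most
$n+k-j$ vertices, whose coefficients lie in $R_{n+k-j-1}$. Since $1/(a!\,b!)\in R_{j-1}$, its
coefficients lie in $C^{-n}R_{n+k-2}\subset C^{-n}R_w$.
\end{proof}

\subsection{The lower bound}

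Fix integers $k_1,\dots,k_m\ge2$. Let $u$ be a word in the letters $1,\dots,m$ which contains
each letter $i$ exactly $k_i-2$ times. We define a graph $\G_u$ with black vertices
$1,\dots,m$. Its white vertices are, from left to right, a vertex $\mathsf L$, one vertex for
each position in $u$, and a vertex $\mathsf R$. The black vertex $i$ has edges to $\mathsf L$,
to $\mathsf R$, and to all positions of the letter $i$. The edges are ordered as
\[
1\to\mathsf L,\quad1\to\mathsf R,\quad\dots,\quad m\to\mathsf L,\quad m\to\mathsf R,
\]
followed by the remaining edges from left to right. The level of $\G_u$ is $\sum_i(k_i-1)$.

\begin{claim}\label{cl:sum}
For every SFQ, we have $\displaystyle\sum_uW(\G_u)=\pm\frac1{k_1!\cdots k_m!}$.
\end{claim}

\begin{proof}
For $m=1$, the only graph is a broom. Let $m\ge2$, and let $v$ be a word as above, but with
one extra letter $m$. Define $H_v$ in the same way as $\G_u$, omitting the edge
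$m\to\mathsf R$. We add up the equations \eqref{MC} for all the graphs $H_v$. There are no
edges between black vertices, so only the second sum in \eqref{MC} is present.

Suppose first that $S$ has no black vertices. Then $W(H_v|_S)=0$ unless $S$ is a pair of
adjacent white vertices. If $S$ contains $\mathsf L$, or consists of two equal letters, then
$H_v/S$ has a double edge. If $S$ consists of two different letters, then its term cancels the
term for the word with these letters interchanged, since the two quotients differ by a
transposition of edges. If $S$ contains $\mathsf R$, then $H_v/S$ has a double edge unless $v$
is a word $u$ followed by the letter $m$. In that case, $H_v/S$ is $\G_u$ up to a permutation
of edges which does not depend on $u$.

Next, suppose that $S$ contains a black vertex $i<m$. Then $S$ contains $\mathsf L$ and
$\mathsf R$, and hence all white vertices. Since $S$ is proper, it misses some black vertex,
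and this vertex has a double edge in $H_v/S$.

Finally, suppose that $m$ is the only black vertex of $S$. Then $H_v|_S$ has $k_m$ edges, so
its weight is zero unless $S$ has exactly $k_m$ white vertices. This happens precisely when $v$
consists of $k_m-1$ letters $m$ followed by a word $u'$ in the letters $1,\dots,m-1$. The term
is then $\pm W(\G_{u'})/k_m!$, with a sign independent of $u'$.

Thus $\sum_uW(\G_u)=\pm\frac1{k_m!}\sum_{u'}W(\G_{u'})$, and the claim follows by induction.
\end{proof}

\begin{proof}[Proof of statement 2 of Theorem \ref{thm:main}]
We may assume that $w\ge1$. Let $k\ge3$ and write $w=m(k-1)+r$ with $m=\lfloor w/(k-1)\rfloor$.
Apply Claim \ref{cl:sum} to the sequence which consists of $m$ entries $k$ and $r$ entries $2$.
All the graphs $\G_u$ have level $w$.

The group $S_m$ acts on the words by renaming the letters. The action is free, because each of
the first $m$ letters occurs in every word. It preserves $W(\G_u)$, because a relabeling of
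black vertices permutes the edges to $\mathsf L$ and $\mathsf R$ in pairs. Hence the sum of
$W(\G_u)$ over representatives of the orbits equals
\[
\pm\frac1{2^r\,(k!)^m\,m!}\,.
\]
So $2^r(k!)^mm!$ divides $D(w)$. For an odd prime $k=p$, this gives
$v_p(D(w))\ge m+v_p(m!)=a_p(w)$. For $k=4$, it gives
$v_2(D(w))\ge r+3m+v_2(m!)=w+v_2(\lfloor w/3\rfloor!)$.
\end{proof}

\section{Star products in positive and mixed characteristic}
\label{sec:star}

\begin{proof}[Proof of Theorem \ref{thm:star}]
Let $W$ be the SFQ from statement 1 of Theorem \ref{thm:main}. Graphs act on polyvector fields
and functions by contractions of partial derivatives, so this action is defined over $\bbZ$.
We set
\begin{equation}\label{star}
a*b:=ab+\sum_{n\ge1}\frac{\hbar^n}{n!}\sum_{\G\text{ of type }(n,2)}
W(\G)\,\G(\kappa,\dots,\kappa;a,b),
\end{equation}
where each labeled graph is taken with one order of its edges. The denominators at order
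$\hbar^n$ divide $n!\,M(n)$, whose prime factors are at most $n+1$.

Consider the equations \eqref{MC} for the graphs $H$ of type $(n,3)$ in which every black vertex
has two outgoing edges. Multiply them by $H(\kappa,\dots,\kappa;a,b,c)/n!$ and add them up. As in
\cite{K}, the second sums give, up to a sign, the coefficient of $\hbar^n$ in $(a*b)*c-a*(b*c)$.
The first sums give an expression in which $[\kappa,\kappa]=0$ is inserted into a vertex. Only
weights of types $(n-1,3)$ and $(n',2)$ with $n'\le n$ occur, and their levels are at most $n$.
So, for $n\le N$, the computation takes place over $\bbZ[1/(N+1)!]$. This proves the first statement.

For $p\ge5$, we have
\[
v_p\big(n!\,M(n)\big)\le\frac n{p-1}+\frac{pn}{(p-1)^2}\le\frac{9n}{16}.
\]
Thus, at $\hbar=p$, the $n$-th term of \eqref{star} has valuation at least $7n/16$. The series
converges, and the sum is associative by the identities over $\bbQ_p$ at each order. The terms with
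$n\ge3$ are divisible by $p^2$ by this estimate. So is the term with $n=2$, since $2!\,M(2)=48$ is
a unit. The two congruences follow.
\end{proof}

\section{The proof of Proposition \ref{prop:main}}
\label{sec:proof}

Fix a type $(n,k)$ of level $w$. Put $X:=\bC_{n,k}$ and $d:=2n+k-2$, and let $\varphi$ be the map
\eqref{double}.

\subsection{A marking with few base points on each simplex}

\begin{claim}\label{cl:cover}
There are a marking and a triangulation of $X$, compatible with the faces, such that the vertices
of each simplex are assigned at most $w+1$ different corners.
\end{claim}

\begin{proof}
Fix a metric on $X$. By compactness, any finite family of closed subsets of $X$ has the following
property: the members which meet one sufficiently small set have a common point. In particular,
there is $\rho>0$ such that, for every $x\in X$, all facets at distance $<\rho$ from $x$ have a
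common point. We denote such a point by $x'$.

\emph{Step 1: a map to a space of dimension $\le w$.}
Let $\mathcal S$ be the collection of all labels $S$ of facets with $|S|\ge2$. The set of all
$n+k$ vertices belongs to $\mathcal S$ only if $k=0$. Hence, by \eqref{level}, a nested subfamily
of $\mathcal S$ has at most $w$ members.

Let $E_S$ be the union of all facets, open and closed, with label $S$. We put $C_S:=\varnothing$ if
$S$ contains a white vertex. With $f(t):=\max(0,1-t/\rho)$ and $f(\infty):=0$, we define a
continuous map
\[
y:X\to[0,2]^{\mathcal S},\qquad
y_S(x):=f\big(\mathrm{dist}(x,E_S)\big)+f\big(\mathrm{dist}(x,C_S)\big).
\]
If $y_S(x)>0$, then $x'\in E_S$. So the support of $y(x)$ is nested. Thus $y(X)$ lies in a finite
union of cubes of dimension $\le w$, and its covering dimension is at most $w$.

\emph{Step 2: a cover of multiplicity $\le w+1$.}
The open sets
\[
O_q:=\{\,y\mid |y_S-q_S|<1\text{ for all }S\,\},\qquad q\in\{0,1,2\}^{\mathcal S},
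\]
cover $y(X)$. By the dimension bound, they can be shrunk to closed sets which still cover $y(X)$
and of which at most $w+1$ have a common point. Let $L_q\subset X$ be the preimages of these closed
sets. For $x\in L_q$, the definitions give
\begin{align}
x\in E_S&\ \Longrightarrow\ q_S\ge1, & x\in C_S&\ \Longrightarrow\ q_S=2,\label{to}\\
q_S\ge1&\ \Longrightarrow\ x'\in E_S, & q_S=2&\ \Longrightarrow\ x'\in C_S.\label{from}
\end{align}

\emph{Step 3: a corner for each member of the cover.}
Suppose that $L_q$ is not empty. Let $\mathcal N$ consist of the sets $S$ with $q_S\ge1$ and of all
black singletons. This family is nested by \eqref{from}. Call $S\in\mathcal N$ \emph{inner} if
$S\subsetneq T$ for some $T$ with $q_T=2$. Let $\tau_q$ consist of the following subsets of
$I_{n,k}$, with singletons and the whole set omitted:
\begin{itemize}
\item the set $S\cup\bar S$, for every $S\in\mathcal N$ which is not inner;
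\item the sets $S$ and $\bar S$, for every $S\in\mathcal N$ with $q_S=2$.
\end{itemize}
The family $\tau_q$ is nested. Indeed, the only possible conflict is between $S\cup\bar S$ and one
of $T,\bar T$, where $S\subsetneq T$ and $q_T=2$. But such an $S$ is inner. Choose a corner
$b_q\in F_{\tau_q}$.

We claim that $\tau(x)\subset\tau_q$, and hence $b_q\in F_{\tau(x)}$, for every $x\in L_q$. If
$x\in C_S$, then $q_S=2$ by \eqref{to}, so $S,\bar S\in\tau_q$. If $x$ lies on an open facet with
label $S$, then $S\in\mathcal N$ by \eqref{to}. The point $x'$ lies on the same facet, so it cannot
lie on $C_T$ with $S\subsetneq T$. By \eqref{from}, the set $S$ is not inner. Thus
$S\cup\bar S\in\tau_q$, as claimed.

\emph{Step 4: the marking.}
For each $x\in X$, choose $q$ with $x\in L_q$, set $b(x):=b_q$, and join $\varphi(x)$ to $b(x)$ in
the connected face $F_{\tau(x)}$. In a sufficiently fine triangulation, the sets $L_q$ which meet
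one simplex have a common point. So there are at most $w+1$ of them.
\end{proof}

\subsection{The estimate for one simplex}

We use the marking and the triangulation from Claim \ref{cl:cover}. They do not depend on $\Phi$.
Order all vertices of the triangulation so that vertices with the same corner are consecutive.
By Claim \ref{cl:lift},
\begin{equation}\label{formula}
W^\Phi(\G)=\sum_\si\pm\big\langle\om_\G,\
\epsilon\,h_{b_0}Z_1h_{b_1}Z_2\cdots h_{b_{d-1}}Z_d(1)\big\rangle ,
\end{equation}
where $\si$ runs over the $d$-simplices and the signs are given by the orientation. Fix $\si$, and
call an index $i$ a \emph{loop} if $b_{i-1}=b_i$. By the choice of the order, at least $d-w$ of the
indices $1,\dots,d$ are loops.

Suppose that $\Phi$ is bounded. By \eqref{R}, the bounded series with constant term $1$ form a
group, which contains $e^{\pm a/2}$ for all $a\in V$. So every $Z_i$ is bounded, by (F1).

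For a loop $i$, there is a better estimate. The pure braid group is generated by conjugates of full
twists of two neighboring points. Hence $Z_i$ is a product of series
\begin{equation}\label{twist}
u\,e^{\pm t_{ab}}u^{-1}=1+u\,(e^{\pm t_{ab}}-1)\,u^{-1},
\end{equation}
where $u$ is a value of $Z$. Since $1/j!\in R_{j-1}$, the coefficients of $Z_i-1$ in degree $j\ge1$
lie in $R_{j-1}$. Moreover, we may replace $Z_i$ by $Z_i-1$ in \eqref{formula}, because $h_b^2=0$
and $h_b(1)=0$.

We make this replacement for all loops, and expand every series into homogeneous components. Let
$j_i$ be the degree of the component taken from the $i$-th factor. The operators $h_b$ preserve the
length, and $G_d$ has length $d$. So only the terms with $\sum_ij_i=d$ contribute. Set $j_i':=j_i-1$
if $i$ is a loop, and $j'_i:=j_i$ otherwise. Then
\[
j_i'\ge0,\qquad\sum_ij_i'\le d-(d-w)=w .
\]
The $i$-th factor has coefficients in $R_{j_i'}$, while $h_b$, $\epsilon$ and $\om_\G$ are defined
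over $\bbZ$. Therefore every term lies in $R_w$.

Finally, for any $\Phi$, fact (F1) and equation \eqref{twist} show that the $i$-th factor depends
only on the terms of $\Phi$ of degree $\le j_i'\le w$. This completes the proof of Proposition
\ref{prop:main}, and hence of Theorem \ref{thm:main}. \qed

\appendix
\section{Additional properties of the Minkowski numbers}
\label{app}

\begin{claim}\label{cl:arith}
The inclusions \eqref{R} hold.
\end{claim}

\begin{proof}
Put $l:=\lfloor j/(p-1)\rfloor$. Then $a_p(j)=v_p((pl)!)$, so the first inclusion follows from the
integrality of binomial coefficients. The second one follows from $v_p((j+1)!)\le l$. For the third
one, we need the inequality $m\,a_p(j)+v_p(m!)\le a_p(jm)$. If $l\ge1$, it holds because
$(plm)!/\big((pl)!^{\,m}\,m!\big)$ is an integer. If $l=0$, it follows from
$v_p(m!)\le a_p(m)\le a_p(jm)$.
\end{proof}

The next statement shows that the bound in Proposition \ref{prop:rec} is optimal in even degrees at
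all primes, including $2$. This answers the question raised in \cite[Section 3.3]{APS}, up to a
single factor of $2$ in odd degrees, since $M(w)=2M(w-1)$ for odd $w$.

\begin{claim}
Let $w\ge2$ be even. Every associator over $\bbQ_p$ has a coefficient in degree $\le w$ of valuation
$\le-a_p(w)$. Hence $M(w)$ is the least possible common denominator of the coefficients in degrees
$\le w$ of a rational associator.
\end{claim}

\begin{proof}
Let $c$ be the coefficient of a word of degree $j\ge1$. The $m$-th shuffle power of this word is
divisible by $m!$. Since an associator is group-like, $c^m/m!$ is an integer combination of
coefficients in degree $jm$.

If $p$ is odd, then no associator is $p$-integral in all degrees $\le p-1$
\cite[Section 3.3]{APS}. So we can take $j\le p-1$, $v_p(c)\le-1$ and $m=\lfloor w/(p-1)\rfloor$.
If $p=2$, we take the coefficient $c=\pm1/24$ of $xy$ and $m=w/2$. In both cases, $jm\le w$ and
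$v_p(c^m/m!)\le-a_p(w)$. The bound is attained by Proposition \ref{prop:rec}.
\end{proof}

\end{document}
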